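\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{claim}[theorem]{}
\numberwithin{equation}{section}
\def\ot{\otimes}
\def\can{\mathrm{can}}
\def\co{\mathrm{co}}
\def\ev{\mathrm{ev}}
\def\cM{\mathfrak M}
\def\cV{\mathfrak V}
\def\hH{\mathcal H}
\def\wk{\rightsquigarrow}

\begin{document}
\title[Schneider's theorem for Hopf algebroids]{Schneider's theorem for Hopf algebroids without splitting or flatness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a comodule algebra of a Hopf algebroid with a bijective antipode, and let $B$ be its coinvariant subalgebra. We prove that three properties are equivalent: $A$ is coflat and the canonical map is surjective; $B\subseteq A$ is Galois and pure on one side; the category of relative Hopf modules, on one side, is equivalent to that of $B$-modules. The choice of side is immaterial, and nothing is assumed to be split, projective or flat. The theorem extends to Hopf algebroids without an antipode precisely when the source and target maps are left pure. Bijectivity of the antipode cannot be dropped: a Hopf algebra over a field has a bijective antipode if and only if each of its injective comodule algebras with surjective canonical map is Galois.
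\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A comodule algebra $A$ of a Hopf algebra $H$ plays the role of a space with a group action, and its coinvariant subalgebra $B$ that of the orbit space. The extension $B\subseteq A$ is {\em Galois} if the canonical map
$$
\can:A\ot_BA\to A\ot H,\qquad a\ot a'\mapsto aa^{\prime[0]}\ot a^{\prime[1]}
$$
is bijective. Surjectivity can be tested on generators of $H$, while injectivity requires some knowledge of $B$. Schneider's theorem \cite[Theorem I]{Schn} bridges this gap for Hopf algebras over a field with a bijective antipode. It says that $A$ is an injective (equivalently, coflat) comodule with $\can$ surjective if and only if $B\subseteq A$ is Galois and faithfully flat, if and only if induction is an equivalence from $B$-modules to relative Hopf modules. Either side may be used in the last two conditions. Versions over commutative rings and for entwining structures can be found in \cite{SS}.

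Ardizzoni, B\"ohm and Menini \cite[Theorem 5.6]{ABM} extended part of this theorem to Hopf algebroids with a bijective antipode. They assume that a lifted canonical map $A\ot_TA\to A\ot_RH$ is a {\em split} epimorphism of modules over the base algebra. Under this assumption they show that a total integral exists if and only if the extension is Galois and $B$ is a direct summand of $A$, if and only if induction is an equivalence and $B$ is a direct summand of $A$. The left and right versions need different splitting assumptions. Moreover, over a general base a faithfully flat Galois extension need not have a total integral (Example \ref{ex:Z}), so some of these extensions are out of the theorem's reach.

The later results known to us start from a faithfully flat Galois extension and deduce the equivalence of categories. See \cite{AC} for bimonads and \cite{HS1,HS2} for Hopf algebroids without antipodes. In \cite{HS3} a faithfully flat extension is required to be so on both sides. That one side suffices was shown in \cite[Proposition 4.4]{ABM}, for Hopf algebroids which are projective as modules and as comodules.

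Our main result, Theorem \ref{thm:main}, is the whole of Schneider's theorem for Hopf algebroids. It asserts the equivalence of the following conditions.
\begin{itemize}
\item The canonical map is surjective and $A$ is coflat.
\item The extension $B\subseteq A$ is Galois and left pure.
\item The extension $B\subseteq A$ is Galois and right pure.
\item Induction is an equivalence for right modules.
\item Induction is an equivalence for left modules.
\end{itemize}
This holds for every comodule algebra of every Hopf algebroid with a bijective antipode. In particular, the splitting assumption in \cite{ABM} can be replaced by surjectivity, and the two halves of that theorem become one (Corollary \ref{cor:ABM}). For flat Hopf algebroids, purity is the same as faithful flatness, which is therefore a left-right symmetric property of a Galois extension (Corollary \ref{cor:flat}).

We also determine how far the antipode is needed. Theorem \ref{thm:main} is proved for a bialgebroid whose two Galois maps are bijective, under the condition
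\begin{itemize}
\item[(P)] {\em the images of the source and target maps are pure in $H$, as modules under left multiplication.}
\end{itemize}
This condition holds if there is a bijective antipode. It also holds under the faithful flatness assumptions of \cite{HS1}. It is necessary for the theorem and it is not automatic (Proposition \ref{prop:P}). An antipode which is not bijective, on the other hand, is never enough for a Hopf algebra over a field. For {\em every} such Hopf algebra we construct an injective comodule algebra whose canonical map is surjective but not injective (Theorem \ref{thm:antipode}).

Our tool is a total integral with values in the double character module of $A$. Character modules were used in this way in Mesablishvili's work on pure descent \cite{Me1,Me2}. The retractions in Lemma \ref{lem:nu} are modelled on those of Doi \cite{Doi} and of \cite[Section 4]{ABM}. Splittings of the canonical map are avoided by Lemma \ref{lem:inj}, which treats kernels of morphisms of Hopf modules without knowing that they are comodules.

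Section \ref{sec:weak} introduces weak morphisms of comodules, and Section \ref{sec:coflat} uses them to characterize coflat comodule algebras. Section \ref{sec:main} contains the main theorem. The counterexamples are built in Section \ref{sec:antipode}, which can be read on its own. Definitions and basic facts on bialgebroids are gathered in Appendix \ref{app}.

In Sections \ref{sec:weak}--\ref{sec:main}, $(H,R,s,t,\Delta,\epsilon)$ is a {\em Hopf bialgebroid} (\ref{A:hopf}) over a commutative ring, and it satisfies (P) unless stated otherwise. We write $\cV$ for the monoidal category of its {\em reversible} right comodules (\ref{A:rev}). This category contains all comodules if $H$ is flat, and all comodules in the sense of \cite{ABM} if there is a bijective antipode. An object $V$ of $\cV$ has a right coaction $\rho(v)=v^{[0]}\ot v^{[1]}$ and a left coaction $\lambda$. Exchanging them gives the {\em mirror} of a statement. The right and left regular comodules are algebras in $\cV$, denoted by $H$ and $H'$. A {\em comodule algebra} is an algebra $A$ in $\cV$. We put $B:=A^{\co}$ and write $\cV_A$ and ${}_A\cV$ for the categories of right and left relative Hopf modules. The numbering of \cite{ABM} is that of its corrected arXiv version.

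\section{Weak morphisms of comodules}\label{sec:weak}

For an abelian group $X$, put $X^+:=\mathrm{Hom}_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$ and $DX:=X^{++}$. The functor $D$ is additive and exact, and $X$ is naturally a subgroup of $DX$. For a subgroup $Y\subseteq X$ we regard $DY$ as a subgroup of $DX$.

If $u$ is an additive map, we write $u$ also for $Du$. For example, given $\xi\in DW$ and $h\in H$, the element $\xi\ot h$ of $D(W\ot_RH)$ is the image of $\xi$ under $w\mapsto w\ot h$. With this convention, any identity between additive maps on $W$ remains true on $DW$.

An additive map $g:Y\to DZ$ extends to $\hat g:DY\to DZ$ by $\hat g(\xi)(\chi)=\xi\big(y\mapsto g(y)(\chi)\big)$. For additive maps $u:Z\to Z'$, $u':Y\to Y'$ and $g':Y'\to DZ'$, this formula gives
\begin{equation}\label{eq:hat}
u\circ g=g'\circ u'\quad\Longrightarrow\quad u\circ\hat g=\hat{g}'\circ u'.
\end{equation}

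An inclusion $Y\subseteq X$ of left modules over a ring $\Lambda$ is {\em pure} if $P\ot_\Lambda Y\to P\ot_\Lambda X$ is injective for all right modules $P$. In this case the evaluation character of $Y^+\ot_\Lambda Y$ extends to $Y^+\ot_\Lambda X$. In other words,
\begin{equation}\label{eq:pure}
\text{there is a $\Lambda$-linear map $X\to DY$ which is the identity on $Y$.}
\end{equation}

\begin{definition}
A {\em weak morphism} $f:V\wk W$ between objects of $\cV$ is a right $R$-linear map $f:V\to DW$ such that
\begin{equation}\label{eq:weak}
\rho(f(v))=f(v^{[0]})\ot v^{[1]}\quad\text{in }D(W\ot_RH),\qquad\text{for }v\in V.
\end{equation}
A weak morphism between algebras is {\em normalized} if $f(1)=1$.
\end{definition}

Every morphism in $\cV$ is a weak morphism.

\begin{lemma}\label{lem:weak}
Let $f:V\wk W$ and $g:W\wk Z$ be weak morphisms and let $X\in\cV$.
\begin{itemize}
\item[1)] $f$ is left $R$-linear and $f(V^\co)\subseteq D(W^\co)$.
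\item[2)] $\hat g\circ f$ is a weak morphism $V\wk Z$.
\item[3)] $X\ot f$ and $f\ot X$ are weak morphisms.
\item[4)] The notion of a weak morphism coincides with its mirror.
\end{itemize}
\end{lemma}

\begin{proof}
1) Applying the additive map $w\ot h\mapsto w\epsilon(s(r)h)$ to \eqref{eq:weak} gives $rf(v)=f(rv)$. If $v$ is coinvariant then $\rho(f(v))=f(v)\ot1$, so $f(v)\in D(W^\co)$ by the exactness of $D$.

2) Define $G:W\ot_RH\to D(Z\ot_RH)$ by $G(w\ot h)=g(w)\ot h$. Then $\rho\circ g=G\circ\rho$. Using \eqref{eq:hat} twice, we get
$$
\rho(\hat gf(v))=\hat G\big(f(v^{[0]})\ot v^{[1]}\big)=\hat gf(v^{[0]})\ot v^{[1]}.
$$
Right $R$-linearity follows from \eqref{eq:hat} too.

3) Both maps are well defined by part 1). Fix $x\in X$ and write $\rho(x)=\sum_ix_i\ot g_i$. There are additive maps on $W\ot_RH$ given by
$$
T(w\ot h)=\sum_ix_i\ot w\ot g_ih,\qquad T'(w\ot h)=w\ot x^{[0]}\ot hx^{[1]},
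$$
the second being well defined by \eqref{eq:Tak}. They satisfy $\rho(x\ot w)=T\rho(w)$ and $\rho(w\ot x)=T'\rho(w)$. Applying $T$ and $T'$ to \eqref{eq:weak} proves the claim.

4) Let $\psi$ be the bijection \eqref{eq:psi}. Multiplying the last factor of \eqref{eq:weak} on the left by $h$, we obtain $\psi_W\circ(H\ot f)=(f\ot H)\circ\psi_V$. Hence
$$
\psi_W\big((H\ot f)\lambda(v)\big)=f(v)\ot1=\psi_W\big(\lambda(f(v))\big).
$$
Thus $\lambda\circ f=(H\ot f)\circ\lambda$, which is the mirror of \eqref{eq:weak}. The converse is the mirror argument.
\end{proof}

Condition (P) enters only through the next lemma.

\begin{lemma}\label{lem:HH}
There are normalized weak morphisms $H'\wk H$ and $H\wk H'$.
\end{lemma}

\begin{proof}
The right $R$-action on $H'$ is left multiplication by $t$, see \ref{A:hopf}. By (P) and \eqref{eq:pure}, there is a right $R$-linear map $\pi:H'\to DR$ with $\pi(1)=1$. Put
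$$
f(y):=\pi(y^{[0]})\ot y^{[1]}\in D(R\ot_RH)=DH.
$$
This map is right $R$-linear, and it satisfies \eqref{eq:weak} by coassociativity. It is normalized because $1$ is coinvariant. The second weak morphism is the mirror of the first.
\end{proof}

\section{Coflat comodule algebras}\label{sec:coflat}

A normalized morphism $H\to A$ is called a {\em total integral}. Weak morphisms can be used in much the same way.

\begin{lemma}\label{lem:nu}
Let $A$ be a comodule algebra.
\begin{itemize}
\item[1)] A normalized weak morphism $j:H\wk A$ gives additive maps $\nu_N:N\ot_RH\to DN$, natural in $N\in{}_A\cV$, such that $\nu_N(\rho(n))=n$ and $\nu_N(n\ot-)$ is a weak morphism $H\wk N$, for all $n\in N$.
\item[2)] A normalized weak morphism $j':H'\wk A$ gives additive maps $\nu'_M:H\ot_RM\to DM$, natural in $M\in\cV_A$, such that $\nu'_M(\lambda(m))=m$ and $\nu'_M(-\ot m)$ is a weak morphism $H'\wk M$, for all $m\in M$.
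\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu_N$ be the composite of $\psi_N^{-1}:N\ot_RH\to H\ot_RN$, of $j\ot N$, and of the action $A\ot_RN\to N$. By \ref{A:colim} and Lemma \ref{lem:weak}, it is a weak morphism on the cofree comodule $N\ot_RH$. The map $h\mapsto n\ot h$ is a morphism $H\to N\ot_RH$. Since $\rho(n)=\psi_N(1\ot n)$, we have $\nu_N(\rho(n))=j(1)n=n$. Part 2) is the mirror of part 1).
\end{proof}

\begin{theorem}\label{thm:coflat}
The following conditions on a comodule algebra $A$ are equivalent to each other and to their mirrors.
\begin{itemize}
\item[$(a)$] The functor $-\Box_HA=(-\ot_RA)^\co$, from $\cV$ to abelian groups, preserves cokernels.
\item[$(b)$] The functor $(-)^\co$, from $\cV_A$ to abelian groups, preserves cokernels.
\item[$(c)$] There are additive maps $E_M:M\to D(M^\co)$, natural in $M\in\cV_A$, which are the identity on $M^\co$.
\item[$(d)$] There is a normalized weak morphism $H'\wk A$.
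\end{itemize}
\end{theorem}

\begin{proof}
$(d)\Rightarrow(c)$ Put $E_M(m):=\nu'_M(1\ot m)$. This lies in $D(M^\co)$ by Lemma \ref{lem:weak} 1). If $m$ is coinvariant then $1\ot m=\lambda(m)$, so $E_M(m)=m$.

$(c)\Rightarrow(b)$ The maps $\chi\mapsto E_M(-)(\chi)$ form a natural section of the restriction $M^+\to(M^\co)^+$. Let $M_1\to M_2\to M_3\to0$ be exact. Then
$$
0\to(M_3^\co)^+\to(M_2^\co)^+\to(M_1^\co)^+
$$
is a retract of an exact complex, so it is exact. Since $\mathbb Q/\mathbb Z$ is an injective cogenerator, $M_1^\co\to M_2^\co\to M_3^\co\to0$ is exact.

$(b)\Rightarrow(a)$ The functor $-\ot_RA:\cV\to\cV_A$ preserves cokernels.

$(a)\Rightarrow(d)$ Write $F:=-\Box_HA$. Let $H_2$ be the cofree comodule $H\ot_RH$, put $X:=H\oplus H_2$, and let $\Lambda$ be the endomorphism ring of $X$ in $\cV$. The functor $F$ preserves cokernels and direct sums. So for any right $\Lambda$-module $P$ we have
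$$
P\ot_\Lambda F(X)\cong F(P\ot_\Lambda X)\subseteq P\ot_\Lambda X\ot_RA.
$$
That is, $F(X)$ is a pure $\Lambda$-submodule of $X\ot_RA$. By \eqref{eq:pure}, there are additive maps
$$
E_1:H\ot_RA\to DF(H),\qquad E_2:H_2\ot_RA\to DF(H_2),
$$
which are the identity on coinvariants and commute with all morphisms between the objects $H$ and $H_2$.

Define $j'(h):=(\epsilon\ot A)E_1(h\ot1)\in DA$. Then $j'(1)=1$. As $F(H)=\lambda(A)$ by \ref{A:colim} and $(\epsilon\ot A)\circ\lambda$ is the identity, $E_1(h\ot1)=\lambda(j'(h))$. Commutation with the endomorphism $h\mapsto ht(r)$ of $H$ gives $j'(ht(r))=rj'(h)$. Commutation with the morphisms $y\mapsto x\ot y$ from $H$ to $H_2$ gives $E_2(x\ot y\ot1)=x\ot E_1(y\ot1)$. Therefore commutation with $\Delta:H\to H_2$ reads
$$
(\Delta\ot A)E_1(h\ot1)=h^{(1)}\ot E_1(h^{(2)}\ot1).
$$
Applying $H\ot\epsilon\ot A$, we find $\lambda(j'(h))=h^{(1)}\ot j'(h^{(2)})$. By Lemma \ref{lem:weak} 4), $j'$ is a weak morphism $H'\wk A$.

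Finally, the mirror of $(d)$ asks for a normalized weak morphism $H\wk A$. It is equivalent to $(d)$ by Lemma \ref{lem:HH} and Lemma \ref{lem:weak} 2).
\end{proof}

\begin{definition}
A comodule algebra is {\em coflat} if it satisfies the conditions in Theorem \ref{thm:coflat}.
\end{definition}

For a Hopf algebra over a field this is the usual notion. Any comodule algebra with a total integral is coflat. So is any pure Galois extension, by the following form of an argument from descent theory \cite{Me1}.

\begin{proposition}\label{prop:pure}
If $\can$ is bijective and $B$ is pure in $A$ as a left $B$-module, then $A$ is coflat.
\end{proposition}

\begin{proof}
By \eqref{eq:pure}, there is a left $B$-linear map $p:A\to DB$ with $p(1)=1$. For a right $B$-module $Y$, define $p_Y:Y\ot_BA\to DY$ by $y\ot a\mapsto yp(a)$. This is natural in $Y$. For a right $A$-module $N$, we have the bijection $\can_N:=N\ot_A\can:N\ot_BA\to N\ot_RH$.

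For $M\in\cV_A$, put $E_M:=p_M\circ\can_M^{-1}\circ\rho:M\to DM$. This is natural in $M$, and it is the identity on $M^\co$. Let $m\in M$ and write $\can_M^{-1}\rho(m)=\sum_im_i\ot a_i$. Then
$$
\sum_i\rho(m_i)\ot a_i=\sum_i(m_i\ot1)\ot a_i\qquad\text{in }(M\ot_RH)\ot_BA,
$$
because $\can_{M\ot_RH}$ takes the two sides to $(\rho\ot H)\rho(m)$ and $(M\ot\Delta)\rho(m)$. The maps $\rho$ and $-\ot1$ are right $B$-linear. So applying $p_{M\ot_RH}$ gives $\rho(E_M(m))=E_M(m)\ot1$. Hence $E_M(m)\in D(M^\co)$, and Theorem \ref{thm:coflat} $(c)$ holds.
\end{proof}

\section{A Schneider type theorem}\label{sec:main}

Without flatness, the kernel of a morphism of Hopf modules need not be a comodule. The next lemma shows nevertheless that injectivity can be tested on coinvariants.

\begin{lemma}\label{lem:inj}
Let $A$ be coflat and let $\can$ be surjective. Let $u:M\to M'$ be a morphism in $\cV_A$ which is injective on $M^\co$. If $u$ is surjective, or if $H$ is flat as a right $R$-module, then $u$ is injective.
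\end{lemma}

\begin{proof}
First, let $f:H\wk M$ be a weak morphism with $u\circ f=0$. We claim that $f=0$. By Lemma \ref{lem:weak}, the right $A$-linear map
$$
\tilde f:H\ot_RA\to DM,\qquad h\ot a\mapsto f(h)a
$$
is a weak morphism, and $u\circ\tilde f=0$. It takes the coinvariants $\lambda(A)$ into $D(M^\co)$, where $u$ is injective. So it vanishes on $\lambda(A)A$. By \eqref{eq:can} and the surjectivity of $\can$, we have $\lambda(A)A=H\ot_RA$. This proves the claim.

Next, let $f':H'\wk M$ be a weak morphism with $u\circ f'=0$. We claim that $f'=0$ as well. By Lemma \ref{lem:HH}, we may apply Lemma \ref{lem:nu} 1) to the algebra $H'$ and its left regular module. Thus any $y\in H'$ is a finite sum $\sum_ig_i(h_i)$, for some weak morphisms $g_i:H\wk H'$. Each $\hat{f}'\circ g_i:H\wk M$ is annihilated by $u$, so it is zero by the first claim. Hence $f'(y)=\hat{f}'(y)=0$.

Now let $K$ be the kernel of $u$ as a map of $R$-bimodules. Under either assumption of the lemma, the sequence
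$$
H\ot_RK\to H\ot_RM\to H\ot_RM'
$$
is exact. So for $x\in K$ we can write $\lambda(x)=\sum_ih_i\ot x_i$ with all $x_i\in K$. Take $\nu'$ as in Lemma \ref{lem:nu} 2). By naturality, $u\circ\nu'_M(-\ot x_i)=\nu'_{M'}(-\ot u(x_i))=0$. The second claim gives $\nu'_M(-\ot x_i)=0$. Therefore $x=\nu'_M(\lambda(x))=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a Hopf bialgebroid satisfying {\rm(P)}, let $A$ be a comodule algebra, and put $B:=A^\co$. The following conditions are equivalent.
\begin{itemize}
\item[$(a)$] The map $\can:A\ot_BA\to A\ot_RH$ is surjective and $A$ is coflat.
\item[$(b)$] The map $\can$ is bijective and $B$ is pure in $A$ as a left $B$-module.
\item[$(c)$] The map $\can$ is bijective and $B$ is pure in $A$ as a right $B$-module.
\item[$(d)$] The functor $-\ot_BA:\cM_B\to\cV_A$ is an equivalence.
\item[$(e)$] The functor $A\ot_B-:{}_B\cM\to{}_A\cV$ is an equivalence.
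\end{itemize}
\end{theorem}

\begin{proof}
$(a)\Rightarrow(d)$ We show that the unit and the counit of the adjunction in \ref{A:alg} are bijective. The functor $N\mapsto(N\ot_BA)^\co$ preserves direct sums and, by coflatness, cokernels. The unit is bijective at $N=B$, hence at every $N$.

Let $n_M:M^\co\ot_BA\to M$ be the counit at $M\in\cV_A$. By the triangle identity, it is bijective on coinvariants. So its cokernel $Q$ satisfies $Q^\co=0$, by coflatness. Lemma \ref{lem:inj}, applied to $Q\to0$, shows that $Q=0$. Thus $n_M$ is surjective. A second application of Lemma \ref{lem:inj} shows that $n_M$ is injective.

$(d)\Rightarrow(b)$ The counit at $A\ot_RH$ is $\can$. Injectivity of the unit says that $N\to N\ot_BA$ is injective for every right $B$-module $N$.

$(b)\Rightarrow(a)$ This is Proposition \ref{prop:pure}.

Condition $(a)$ is equivalent to its mirror, by Theorem \ref{thm:coflat} and \eqref{eq:can}. Conditions $(c)$ and $(e)$ are the mirrors of $(b)$ and $(d)$. This completes the proof.
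\end{proof}

\begin{corollary}\label{cor:flat}
If $H$ is flat as a right (resp.\ left) $R$-module, then the conditions in Theorem \ref{thm:main} hold if and only if $\can$ is bijective and $A$ is a faithfully flat left (resp.\ right) $B$-module. In particular, if $H$ is flat on both sides, then a Galois extension is left faithfully flat if and only if it is right faithfully flat.
\end{corollary}

\begin{proof}
A ring extension is left faithfully flat if and only if it is left flat and left pure. So, up to taking mirrors, we only need to deduce left flatness from the conditions in the theorem, for $H$ right flat. If $N'\to N$ is an injective map of right $B$-modules, then $N'\ot_BA\to N\ot_BA$ is injective on coinvariants by $(d)$. It is injective by Lemma \ref{lem:inj}.
\end{proof}

For a Hopf algebra over a field, this is Schneider's theorem. We turn to the setting of \cite{ABM}, recalled in \ref{A:full}.

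\begin{corollary}\label{cor:ABM}
Let $\hH=(\hH_L,\hH_R,S)$ be any Hopf algebroid with a bijective antipode. Let $A$ be any right $\hH$-comodule algebra, with coinvariants $B$.
\begin{itemize}
\item[1)] Theorem \ref{thm:main} applies to $\hH_R$ and $A$. It remains true if $\cV_A$ and ${}_A\cV$ are replaced by the categories $\cM^\hH_A$ and ${}^\hH_A\cM$ of \cite{ABM}.
\item[2)] The following conditions are equivalent, and they imply those in part 1).
\begin{itemize}
\item[$(a)$] The map $\can$ is surjective and there is a normalized right $\hH$-comodule map $H\to A$.
\item[$(b)$] The map $\can$ is bijective and $B$ is a direct summand of the right $B$-module $A$.
\item[$(c)$] The map $\can$ is bijective and $B$ is a direct summand of the left $B$-module $A$.
\end{itemize}
\end{itemize}
\end{corollary}

\begin{proof}
1) The theorem applies by \ref{A:full}. Objects of $\cM^\hH_A$ give objects of $\cV_A$, and the adjunction between $\cM_B$ and $\cM^\hH_A$ has the same unit and counit maps as the one in \ref{A:alg}, see \cite[A.15]{ABM}. So if $\cM_B\to\cV_A$ is an equivalence, then so is $\cM_B\to\cM^\hH_A$. If the latter is an equivalence, then the proof of $(d)\Rightarrow(b)$ in Theorem \ref{thm:main} applies, as $A\ot_RH\in\cM^\hH_A$. Left modules are treated in the same way.

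2) Passing to $\hH^{op}$ and $A^{op}$ changes $\can$ by a bijection \cite[A.17, A.19]{ABM}. So it preserves $(a)$ and exchanges $(b)$ with $(c)$. It suffices to compare $(a)$ and $(b)$.

$(a)\Rightarrow(b)$ The algebra $A$ is coflat, so the conditions in Theorem \ref{thm:main} hold. Since the given map $H\to A$ takes values in $A$, the map $\nu_A$ in Lemma \ref{lem:nu} 1) takes values in $A$ too. Then $a\mapsto\nu_A(a\ot1)$ is a retraction $A\to B$. It is right $B$-linear by the naturality of $\nu$.

$(b)\Rightarrow(a)$ As in \cite[Theorem 5.6]{ABM}, a right $B$-linear retraction $p:A\to B$ gives the normalized $\hH$-comodule map $h\mapsto(p\ot_BA)\can^{-1}(1\ot h)$.
\end{proof}

\begin{remark}
Corollary \ref{cor:ABM} contains all the equivalences in \cite[Theorem 5.6]{ABM}, since a splitting of the lifted canonical map makes $\can$ surjective. That theorem also concludes that $A$ is $T$-relative projective over $B$. This conclusion implies the splitting assumption in turn: for a Galois extension, tensoring a right $B$-linear section of $A\ot_TB\to A$ with $A$ over $B$ splits the lifted canonical map. So that assumption is needed for relative projectivity, and for nothing else in the theorem.
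\end{remark}

\begin{example}\label{ex:Z}
Let $R=\mathbb Z[1/2]\times\mathbb Z[1/3]$, let $H=R\ot_{\mathbb Z}R$ be the usual commutative Hopf algebroid, and take $A=R$. Then $B=\mathbb Z$, the map $\can$ is bijective, and $A$ is faithfully flat over $B$. So the conditions in Theorem \ref{thm:main} hold. As $\mathrm{Hom}_{\mathbb Z}(R,\mathbb Z)=0$, those in Corollary \ref{cor:ABM} 2) fail.
\end{example}

\begin{proposition}\label{prop:P}
Let $H$ be any Hopf bialgebroid. If conditions $(b)$ and $(c)$ in Theorem \ref{thm:main} are equivalent for both $A=H$ and $A=H'$, then {\rm(P)} holds. There are Hopf bialgebroids for which {\rm(P)} fails.
\end{proposition}

\begin{proof}
For $A=H$ we have $B=t(R)$, and $\can$ is one of the bijections in \ref{A:hopf}. The map $t\circ\epsilon$ is a right $B$-linear retraction, so $(c)$ holds. Then $(b)$ says that $t(R)$ is left pure in $H$. The mirror argument applies to $s(R)$.

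For the last claim we use the example of Kr\"ahmer and Rovi \cite{KR}. It is the enveloping algebra $U$ of a Lie--Rinehart algebra over $R=k[x,y]/(x,y)^2$, for a field $k$, and it contains an element $\alpha$ with $\alpha x=y$. It is a cocommutative left Hopf algebroid, so $H:=U^{op}$ is a Hopf bialgebroid. Since $y\in xH$ and $y\notin xR$, the map $R/xR\to(R/xR)\ot_RH$ is not injective.
\end{proof}

\section{Bijectivity of the antipode}\label{sec:antipode}

In this section $H$ is a Hopf algebra over a field $k$, with an arbitrary antipode $S$. Comodules are arbitrary right comodules, tensor products are over $k$ and carry the diagonal coaction, and $\cM^H_A$ is the usual category of relative Hopf modules. A comodule algebra is an injective comodule if and only if it has a total integral \cite{Doi}.

\begin{theorem}\label{thm:antipode}
The following conditions are equivalent.
\begin{itemize}
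\item[$(a)$] The antipode of $H$ is bijective.
\item[$(b)$] For every comodule algebra $A$ with a total integral and surjective canonical map, $-\ot_BA:\cM_B\to\cM^H_A$ is an equivalence.
\item[$(c)$] Every comodule algebra with a total integral and surjective canonical map is a Galois extension of its coinvariants.
\end{itemize}
\end{theorem}

Hopf algebras whose antipode is not bijective exist over every field \cite{Ta}. So even the one-sided form of Schneider's theorem fails for general Hopf algebras.

We recall the facts on duals that do not need $S^{-1}$. Let $W$ be a finite dimensional comodule, with basis $w_b$ and coaction $\rho(w_b)=\sum_aw_a\ot u_{ab}$. Then $W^*$ is a comodule by $\rho(w^a)=\sum_bw^b\ot S(u_{ab})$. The evaluation $\ev:W^*\ot W\to k$ and the coevaluation $k\to W\ot W^*$ are colinear. Thus $-\ot W^*$ is right adjoint to the exact functor $-\ot W$, and so it preserves injectives. Since the matrix $(S(u_{ab}))$ is invertible, there is a comodule isomorphism
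\begin{equation}\label{eq:free}
H\ot W^*\to H^{\dim W},\qquad h\ot w^a\mapsto\big(hS(u_{ab})\big)_b.
\end{equation}

\begin{lemma}\label{lem:q}
If $S$ is not bijective, then there are a finite dimensional comodule $Y$ and a colinear surjection $q:Y\to k$ such that $H\ot q$ vanishes on $(H\ot Y)^\co$.
\end{lemma}

\begin{proof}
Consider the left exact functor $F(V):=(H\ot V)^\co$ and the natural map $e_V:F(V)\to V$ obtained by restricting $\epsilon\ot V$. Note that $F(k)=k1$. We assume that $F(q)\neq0$ for every $q$ as in the statement, and prove that $S$ is bijective.

{\em Step 1: $F$ is exact on finite dimensional comodules.} Let $V'\to V$ be surjective and let $0\ne z\in F(V)$. Then $z\in W\ot V$ for some finite dimensional subcomodule $W\subseteq H$. Let $Y\subseteq W\ot V'$ be the preimage of $kz$. By assumption, some $z'\in(H\ot Y)^\co$ is mapped to $1\ot z$. Multiplying the first two factors of $z'\in H\ot W\ot V'$ gives an element of $F(V')$ which lifts $z$.

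{\em Step 2: $e_V$ is surjective if $\dim V<\infty$.} For $z\in(W\ot V)^\co$ with $W$ as above, the map
$$
z^\sharp:W^*\to V,\qquad\varphi\mapsto(\varphi\ot V)(z)
$$
is colinear. Its image contains $e_V(z)=z^\sharp(\epsilon)$. Its image is also contained in that of $e_V$, because each $\varphi$ is the composite of $\epsilon$ with the colinear map $W\to H$, $w\mapsto\varphi(w_{(1)})w_{(2)}$.

Let $V$ be simple. The assumption, applied to $\ev$, gives $F(V^*\ot V)\neq0$. By \eqref{eq:free}, $F(V^*\ot V)\cong F(V)^{\dim V}$. So there is $0\neq z\in F(V)$. Then $z^\sharp$ is surjective, and hence so is $e_V$. The general case follows from Step 1, by induction on the length.

{\em Step 3: $e_V$ is bijective.} Let $\dim V<\infty$. By Step 2, a finite direct sum of maps $z^\sharp$ gives an exact sequence $0\to K\to W^*\to V\to0$, for some finite dimensional comodule $W$. By \eqref{eq:free}, $\dim F(W^*)=\dim W^*$, so the surjection $e_{W^*}$ is bijective. As $e_K$ is surjective and $F$ is exact, the snake lemma shows that $e_V$ is injective. Taking directed unions, $e_V$ is bijective for all comodules $V$.

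The bijection $x\ot h\mapsto x_{(1)}\ot x_{(2)}h$ of $H\ot H$ takes the diagonal coaction to the coaction on the second factor. Hence $h\mapsto h_{(1)}\ot S(h_{(2)})$ is a bijection $H\to F(H)$. Its composite with $e_H$ is $S$.
\end{proof}

\begin{lemma}\label{lem:M}
Let $q:Y\to k$ be as in Lemma \ref{lem:q}. There is an injective comodule $M\neq0$ with $M^\co=0$ and the following property. For each finite dimensional comodule $W$, there are colinear maps $x_W:M\ot W\to M$ and $y_W:M\ot W^*\ot Y\to M$ such that
\begin{equation}\label{eq:xy}
x_W\big(y_W(m\ot\varphi\ot\eta)\ot w\big)=q(\eta)\varphi(w)m,
\end{equation}
for all $m\in M$, $\varphi\in W^*$, $\eta\in Y$ and $w\in W$.
\end{lemma}

\begin{proof}
Put $X:=H\ot Y$, with $H$ acting on the first factor by left multiplication. Let $X_0$ be the sum of those finite dimensional subcomodules of $X$ whose composition factors are all trivial. Then $(X/X_0)^\co=0$.

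We claim that $H\ot q$ vanishes on $X_0$. A subcomodule of the above kind has a basis $v_j$ with $\rho(v_j)=\sum_iv_i\ot u_{ij}$, where the matrix $u$ is unitriangular. So its transpose $u^t$ has an inverse $c$. From $\Delta(u^t)=(1\ot u^t)(u^t\ot1)$ we get $\Delta(c_{aj})=\sum_bc_{ab}\ot c_{bj}$. Hence the elements $z_a:=\sum_jc_{aj}v_j$ satisfy
$$
\rho(z_a)=\sum_{b,i}c_{ab}v_i\ot(cu^t)_{bi}=z_a\ot1.
$$
Since $v_j=\sum_au_{aj}z_a$, we have $X_0\subseteq H\cdot X^\co$. The claim follows, as $H\ot q$ is left $H$-linear.

Let $I$ be the injective hull of $X/X_0$ and let $i:X\to I$ be the resulting map. Then $I^\co=0$. By the claim and the injectivity of $H$, there is a colinear map $p:I\to H$ with $p\circ i=H\ot q$. In particular $I\neq0$. Choose an infinite cardinal $\kappa\geq\dim I$ and put $M:=I^{(\kappa)}$. This is an injective comodule of dimension $\kappa$ with $M^\co=0$.

The comodule $M\ot W^*$ is injective, of dimension at most $\kappa$. So there are colinear maps $\alpha:M\ot W^*\to H^{(\kappa)}$ and $\beta:H^{(\kappa)}\to M\ot W^*$ with $\beta\circ\alpha$ the identity. Define
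$$
y_W:=i^{(\kappa)}\circ(\alpha\ot Y),\qquad x_W:=(M\ot\ev)\circ\big((\beta\circ p^{(\kappa)})\ot W\big).
$$
Then $\beta\circ p^{(\kappa)}\circ y_W=M\ot W^*\ot q$, which gives \eqref{eq:xy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:antipode}]
$(a)\Rightarrow(b)$ is Schneider's theorem. $(b)\Rightarrow(c)$ holds because $\can$ is the counit at $A\ot H$. To prove $(c)\Rightarrow(a)$, assume that $S$ is not bijective and take $q$ and $M$ from the two lemmas.

{\em Step 1: an algebra acting on $M$.} Since $M$ is injective, there is a colinear map $\omega:M\ot H\to M$ with $\omega(m\ot1)=m$. Put
$$
G:=H\oplus\bigoplus_W\big(W\oplus(W^*\ot Y)\big),
$$
where $W$ runs through the finite dimensional subcomodules of $H$. The maps $\omega$, $x_W$ and $y_W$ define a colinear map $M\ot G\to M$. So they make $M$ a right Hopf module over the tensor algebra $T(G)$. Let $J$ be the largest subcomodule of $T(G)$ which annihilates $M$. It is a two-sided ideal, because $T(G)JT(G)$ is also a subcomodule annihilating $M$. Thus $A_0:=T(G)/J$ is a comodule algebra and $M\in\cM^H_{A_0}$.

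The difference between $1\in H\subseteq G$ and the unit of $T(G)$ is coinvariant and annihilates $M$. So it lies in $J$, and $H\to A_0$ is a total integral. By \eqref{eq:xy}, the image of the colinear map
$$
W^*\ot Y\ot W\to T(G),\qquad\varphi\ot\eta\ot w\mapsto(\varphi\ot\eta)\cdot w-q(\eta)\varphi(w)1
$$
lies in $J$ as well. Fix $\eta$ with $q(\eta)=1$. Then $(w^a\ot\eta)\cdot w_b=\delta_{ab}1$ in $A_0$, whence
$$
\can\big((w^a\ot\eta)\ot w_b\big)=1\ot u_{ab}.
$$
As $W$ varies, the elements $u_{ab}$ span $H$. Since $\can$ is left $A_0$-linear, it is surjective.

{\em Step 2: a triangular extension.} Using the injectivity of $M$ again, choose a colinear map $g:H\ot M\to M$ with $g(1\ot m)=m$. Consider the $H$-$A_0$ bimodule $N:=H\ot M\ot A_0$, with the diagonal coaction. The map
$$
\gamma:N\to M,\qquad h\ot m\ot a\mapsto g(h\ot m)a
$$
is a surjective morphism in $\cM^H_{A_0}$. Form the comodule algebra
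$$
A:=\begin{pmatrix}H&N\\0&A_0\end{pmatrix}.
$$
It contains $H\times A_0$ as a unital comodule subalgebra. Both $H$ and $A_0$ have a total integral and a surjective canonical map, so the same is true of $A$.

{\em Step 3: $A$ is not Galois.} The comodule $Z:=H\oplus M$ is an object of $\cM^H_A$, with action
$$
(h,m)\begin{pmatrix}h'&n\\0&a\end{pmatrix}:=\big(hh',\gamma(hn)+ma\big).
$$
It is generated as an $A$-module by $z:=(1,0)$, and $Z^\co=kz$. Let $\chi:A\to H$ be the projection to the upper left corner, and regard $k$ as a right $A$-module via $\epsilon\circ\chi$. For $b\in B$, the element $zb$ is coinvariant, so $zb=\epsilon(\chi(b))z$. Hence there is a surjection
$$
k\ot_BA\to Z,\qquad1\ot a\mapsto za.
$$
Its composite with the projection $Z\to H$ is $1\ot a\mapsto\chi(a)$, which is the map $k\ot_A\can$. As the projection has kernel $M\neq0$, the map $k\ot_A\can$ is not injective. So $\can$ is not bijective, and $(c)$ fails.
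\end{proof}

\appendix
\section{Bialgebroids and reversible comodules}\label{app}

\begin{claim}\label{A:bgd}
Let $(H,R,s,t,\Delta,\epsilon)$ be a {\bf right bialgebroid} as in \cite[A.6]{ABM}, and write $\Delta(h)=h^{(1)}\ot h^{(2)}$. Any right $H$-module $X$ is an $R$-bimodule by $r\cdot x\cdot r'=xs(r')t(r)$. For $X=H$ this is the bimodule underlying the coring $H$, and flatness of $H$ refers to these actions. Right $H$-modules form a monoidal category under $\ot_R$. Its unit is $R$, with action $r\cdot h=\epsilon(s(r)h)$, and $\Delta$ and $\epsilon$ are $H$-linear.

A right comodule $V$ of the coring $H$ carries a left $R$-action $rv:=v^{[0]}\epsilon(s(r)v^{[1]})$, which satisfies
\begin{equation}\label{eq:Tak}
\rho(rv)=v^{[0]}\ot s(r)v^{[1]},\qquad rv^{[0]}\ot v^{[1]}=v^{[0]}\ot t(r)v^{[1]}.
\end{equation}
Comodules form a monoidal category under $\ot_R$, with $\rho(v\ot w)=v^{[0]}\ot w^{[0]}\ot v^{[1]}w^{[1]}$, see \cite[A.7]{ABM}. The coinvariants of $V$ are $V^\co:=\{v\mid\rho(v)=v\ot1\}$.
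\end{claim}

\begin{claim}\label{A:rev}
A right comodule $V$ is {\bf reversible} if the map
\begin{equation}\label{eq:psi}
\psi_V:H\ot_RV\to V\ot_RH,\qquad h\ot v\mapsto v^{[0]}\ot hv^{[1]}
\end{equation}
is bijective. We then put $\lambda(v):=\psi_V^{-1}(v\ot1)$. This notion is due to Chemla and to Han and Schauenburg, see \cite[Section 2.2]{HS3}. We recall why its basic properties need no flatness.

For a right $H$-module $X$, consider the $R$-bimodule map
$$
c_X:=X\ot_H\psi_V:X\ot_RV\to V\ot_RX,\qquad x\ot v\mapsto v^{[0]}\ot xv^{[1]}.
$$
It is natural in $X$. The comodule axioms give $c_{X\ot X'}=(c_X\ot X')\circ(X\ot c_{X'})$ and show that $c_R$ is the identity of $V$. If $V$ is reversible, then all $c_X$ are invertible. Naturality of $c^{-1}$ with respect to $\Delta$ and $\epsilon$ shows that $\lambda$ is a left coaction. Since $c_R^{-1}$ is the identity, $\lambda$ induces the original right $R$-action on $V$.

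In other words, $V$ is a right comodule of the co-opposite bialgebroid $H_{cop}=(H,R^{op},t,s,\Delta^{op},\epsilon)$. The map \eqref{eq:psi} of this comodule is $\psi_V^{-1}$. A bimodule map commutes with $\psi$ if and only if it commutes with $\psi^{-1}$. Moreover,
$$
\psi_{V\ot W}=(V\ot\psi_W)\circ(\psi_V\ot W).
$$
Hence reversible comodules form a full monoidal subcategory $\cV$, and the corresponding category for $H_{cop}$ is $\cV$ with the reversed tensor product. The {\bf mirror} of a statement about $H$ is the same statement about $H_{cop}$, read in $\cV$.

The coactions $\rho$ and $\lambda$ have the same coinvariants, as both are given by $\psi_V(1\ot v)=v\ot1$. By the formula for $\psi_{V\ot W}$, the group $(V\ot_RW)^\co$ is the cotensor product $V\Box_HW$, that is, the equalizer of $\rho\ot W$ and $V\ot\lambda$.
\end{claim}

\begin{claim}\label{A:hopf}
We call $H$ a {\bf Hopf bialgebroid} if the regular comodules of $H$ and of $H_{cop}$ are reversible. This means that the two Galois maps
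$$
x\ot y\mapsto y^{(1)}\ot xy^{(2)},\qquad x\ot y\mapsto xy^{(1)}\ot y^{(2)}
$$
are bijective, their domains being balanced over $s(R)$ and $t(R)$, respectively. Up to passing to the opposite algebra, these are the Hopf algebroids without antipode of \cite{HS1,HS2,HS3}. The notion goes back to \cite{Scha}.

The right regular comodule $H$ is then an algebra in $\cV$, with unit $s$. Its mirror $H'$ is the algebra $H^{op}$ in $\cV$, with unit $t$ and left coaction $\lambda=\Delta$. The $R$-actions on $H'$ are $r\cdot y\cdot r'=t(r')yt(r)$, in terms of the product of $H$. Condition (P) is its own mirror.
\end{claim}

\begin{claim}\label{A:colim}
Both sides of \eqref{eq:psi} preserve direct sums and cokernels. So $\cV$ has these colimits, computed as for abelian groups. Consequently, if a ring $\Lambda$ acts on $X\in\cV$ by endomorphisms, then $P\ot_\Lambda X\in\cV$ for all right $\Lambda$-modules $P$.

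Let $H$ be a Hopf bialgebroid. Using the endomorphisms $h\mapsto ht(r)$ of $H$, we see that $\cV$ contains the {\bf cofree} comodule $N\ot_RH$ on any right $R$-module $N$. It has coaction $N\ot\Delta$ and coinvariants $N\ot1$. By coassociativity, $\psi_V$ is an isomorphism from the tensor product $H\ot_RV$ in $\cV$ to the cofree comodule $V\ot_RH$. Therefore $(H\ot_RV)^\co=\lambda(V)$.

If $H$ is flat as a right $R$-module, then every comodule $V$ is reversible. Indeed, $V$ is the equalizer of two morphisms $V\ot_RH\rightrightarrows V\ot_RH\ot_RH$ of cofree comodules. This equalizer is preserved by $H\ot_R-$ by flatness. It is preserved by $-\ot_RH$ because it splits over $R$ on the right.
\end{claim}

\begin{claim}\label{A:alg}
Let $A$ be an algebra in $\cV$ and put $B:=A^\co$. Right and left $A$-modules in $\cV$ are the {\bf relative Hopf modules}. Their direct sums and cokernels are those of $\cV$. The functor $-\ot_BA:\cM_B\to\cV_A$ is left adjoint to $(-)^\co$, with unit $x\mapsto x\ot1$ and counit $m\ot a\mapsto ma$.

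For a right $A$-module $N$, the cofree comodule $N\ot_RH$ is an object of $\cV_A$ by $(x\ot h)a=xa^{[0]}\ot ha^{[1]}$. The counit at $A\ot_RH$ is the {\bf canonical map} $\can(a\ot a')=aa^{\prime[0]}\ot a^{\prime[1]}$. Its mirror is $a\ot a'\mapsto\lambda(a)a'$. Since $\psi_A$ is right $A$-linear, the two are related by
\begin{equation}\label{eq:can}
\psi_A\big(\lambda(a)a'\big)=\can(a\ot a').
\end{equation}
\end{claim}

\begin{claim}\label{A:full}
Let $\hH=(\hH_L,\hH_R,S)$ be a {\bf Hopf algebroid with a bijective antipode}, as in \cite[A.9]{ABM}, and take $H=\hH_R$. An $\hH$-comodule $V$ has compatible coactions $v^{[0]}\ot_Rv^{[1]}$ and $v_{[0]}\ot_Lv_{[1]}$ of the two bialgebroids. The forgetful functor to $\hH_R$-comodules is strict monoidal, and left and right $\hH$-comodules correspond to each other via the antipode \cite[A.10, A.14, A.18]{ABM}.

Every $\hH$-comodule is reversible, with
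$$
\psi_V^{-1}(v\ot h)=hS^{-1}(v_{[1]})\ot v_{[0]}.
$$
This is stated for comodule algebras in \cite[Lemma 4.1]{Bo} and \cite[A.19]{ABM}, and the computation does not use their product. In particular the first Galois map in \ref{A:hopf} is bijective. The second has inverse $x\ot y\mapsto xS(y_{(1)})\ot y_{(2)}$, where lower indices refer to the coproduct of $\hH_L$. So $\hH_R$ is a Hopf bialgebroid.

Finally, let $s_L$, $t_L$ and $\pi_L$ be the source, target and counit of $\hH_L$. Then $s(R)=t_L(L)$ and $t(R)=s_L(L)$. The maps $t_L\circ\pi_L$ and $s_L\circ\pi_L$ are left linear retractions of $H$ onto these subalgebras. Hence (P) holds.
\end{claim}

\end{document}
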